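\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Basic assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\R{\mathbb R}
\newcommand\e{\mathrm e}
\newcommand\dd{\,\mathrm d}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\bP{\mathbf P}
\newcommand\fh{\mathfrak h^1}
\newcommand\fX{\mathfrak X}
\newcommand\fm{\mathfrak m}
\newcommand\ka{\kappa}
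\newcommand\la{\lambda}
\newcommand\ve{\varepsilon}

\begin{document}

\title[Sharp endpoint estimates for multipliers]
{Sharp endpoint estimates for strongly singular multipliers\\ on manifolds of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete noncompact Riemannian manifold of dimension $n$ with Ricci curvature bounded from below, on which volumes grow at most like $r^\alpha\e^{2\beta r}$. We prove a multiplier theorem for the Laplacian $\cL$ on the region $(\Im\la)^2<4\beta^2\Re\la$. This region does not depend on the bottom $b$ of the spectrum, and it is smaller than Taylor's unless $b=\beta^2$. The order of smoothness needed is $s>\max(n,\alpha+1)/2$. If $b>0$, a multiplier with a singularity of order $\tau$ at the vertex maps the Hardy type space $\fX^\gamma$ to $\fh$ when $\gamma>\tau$, maps $X^k$ to $H^1$ when $k>\tau+1$, and is of weak type $1$ when $\tau\le1$. The region, the ranges of $\gamma$, $k$ and $\tau$, and the smoothness threshold in the Hardy space estimates are best possible.
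\end{abstract}

\maketitle

\section{Introduction}

A function of the Laplacian on $\R^n$ that satisfies H\"ormander's condition of order $s>n/2$ is of weak type $1$ \cite{Ho} and is bounded on the Hardy space. On hyperbolic space smoothness is not enough. A multiplier that is bounded on $L^p$ for all $p$ in $(1,\infty)$ extends holomorphically to the inside of a parabola \cite{CS}, and basic examples, such as the imaginary powers, are singular at its vertex. For a general manifold of exponential growth one may therefore ask which region, which smoothness and which singularity are compatible with estimates at $p=1$.

Suppose that $M$ is a complete connected noncompact Riemannian manifold of dimension $n\ge2$, with Ricci curvature bounded from below. Denote by $\mu$ its measure, by $\cL$ the nonnegative Laplacian, and by $b$ the bottom of the $L^2$ spectrum of $\cL$. Write $V(x,r)$ for $\mu(B(x,r))$, and let $\alpha\ge0$ and $\beta>0$ be such that
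\begin{equation}\label{growth}
V(x,r)\le C\,r^\alpha\,\e^{2\beta r}\,V(x,1)\qquad\forall x\in M\quad\forall r\ge1.
\end{equation}
Put $\cD=\sqrt{\cL-b}$. Building on \cite{CGT}, M.~Taylor \cite{T1} proved, for $C^\infty$ bounded geometry, that $m(\cD)$ is of weak type $1$ if $m$ is even and holomorphic in the strip $|\Im\zeta|<\beta$ and satisfies symbol estimates of high order there. The curvature assumptions were relaxed in \cite{MMV1}, and Hardy space versions may be found in \cite{CMM,T2,MVo}.

G.~Mauceri, S.~Meda and M.~Vallarino \cite{MMV2} considered \emph{strongly singular} multipliers, first studied on symmetric spaces in \cite{MV}. These are the even holomorphic functions in the same strip such that
\begin{equation}\label{strong}
|D^jm(\zeta)|\le C\max\bigl(|\zeta^2+\beta^2|^{-\tau-j},|\zeta|^{-j}\bigr),\qquad 0\le j\le J.
\end{equation}
They assumed that $b$ and the injectivity radius are positive, and that
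\begin{equation}\label{oldJ}
J>\max(N+2+\alpha/2-\delta_0,\ N+1/2),\qquad N=\lfloor n/2\rfloor+2,
\end{equation}
where $\delta_0$ is a decay exponent of the heat kernel. Their main result \cite[Thm~4.3]{MMV2} is that $m(\cD)$ maps the atomic space $H^1$ to $L^1$ if $b<\beta^2$, and maps a smaller space $X^k$ to $H^1$ if $b=\beta^2$ and $k>\tau+J$. They left weak type estimates open. The later improvements known to us in this generality concern particular operators. The imaginary powers $\cL^{iu}$ map $X^1$ to $L^1$ \cite{MMV3}, and they map the space $\fX^\gamma$ of A.~Martini, Meda and Vallarino to the local Hardy space $\fh$ for every $\gamma>0$ \cite{MaMV}. The Riesz transform, also treated in \cite{MMV2}, has recently been shown to be of weak type $1$ on all complete manifolds \cite{CJLL}, and we do not discuss it.

Our purpose is to give the multiplier theorem its optimal form. Set
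\[
\bP=\{\la\in\mathbb C:(\Im\la)^2<4\beta^2\Re\la\},\qquad s_0=\tfrac12\max(n,\alpha+1).
\]
Suppose that $b>0$, and that $F$ is holomorphic in $\bP$, has a singularity of order $\tau\ge0$ at the origin, and satisfies a Mihlin condition of order $s>s_0$. Theorem~\ref{main} states that $F(\cL)$
\begin{enumerate}
\item[(i)] is bounded from $\fX^\gamma$ to $\fh$ if $\gamma>\tau$;
\item[(ii)] is bounded from $X^k$ to $H^1$ if $k>\tau+1$;
\item[(iii)] is of weak type $1$ if $\tau\le1$.
\end{enumerate}
No assumption is made on the injectivity radius. The index $k$ no longer depends on $J$, $n$ or $\alpha$. Part (iii) covers the whole range known on symmetric spaces \cite{AJ,MV}, and applies, for instance, to $\cL^{iu}$ and $\cL^{iu-1}$.

In the variable $\la=b+\zeta^2$ the strip used in the papers above is $\bP-(\beta^2-b)$. It is strictly larger than $\bP$ when $b<\beta^2$. Thus the two cases of \cite[Thm~4.3]{MMV2} merge into one statement, and even the inclusion of the $L^1$ spectrum of $\cL$ in $\overline\bP$ appears to be new. This inclusion determines the $L^1$ spectrum of every conformally compact manifold, closing the gap between the two bounds of N.~Charalambous and J.~Rowlett \cite{CR}. A counterpart for finite Markov chains is the ellipse conjecture of Uhl and Seifert, proved in \cite{KOI}.

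The region $\bP$ and the ranges of $\gamma$, $k$ and $\tau$ cannot be improved. For every $n$, $\alpha$ and $\beta$ there is a manifold on which the estimates (i) and (ii) fail for all $s<s_0$. We do not settle the case $s=s_0$, nor do we claim that $s_0$ is optimal for (iii) when $\alpha>n-1$.

The main tool is a decay estimate for the resolvent in $L^p$, with $p$ chosen as a function of the spectral parameter. Its proof combines Agmon's exponential weights \cite{Ag} with the $L^p$ numerical range computation familiar from \cite{LP}. With the right $p$, the decay cancels the exponential growth of the volume exactly on $\partial\bP$.

Section~\ref{s:back} contains the definitions, and Section~\ref{s:res} the resolvent estimate. The main results are in Section~\ref{s:main}. They rest on Theorem~\ref{key}, whose proof is deferred to Section~\ref{s:proof}. The examples that show sharpness are in Section~\ref{s:sharp}. The letters $C$ and $c$ denote positive constants whose values may change from line to line.

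\section{Hardy type spaces and multipliers}\label{s:back}

\begin{assumptions}\label{BA}
Throughout, $M$ is complete, connected and noncompact, of dimension $n\ge2$, and
\begin{enumerate}
\item[(i)] its Ricci curvature is bounded from below;
\item[(ii)] the estimate \eqref{growth} holds.
\end{enumerate}
We assume that $b>0$ only where this is stated.
\end{assumptions}

We shall use the following standard consequences of (i). For $0<r\le R\le10$ we have $V(x,R)\le C(R/r)^nV(x,r)$. The heat kernel satisfies \cite{LY,Da}
\begin{equation}\label{gauss}
\mathsf p_t(x,y)+\sqrt t\,|\nabla_y\mathsf p_t(x,y)|\le C\,V(y,\sqrt t)^{-1}\e^{-c\,d(x,y)^2/t},\qquad0<t\le16.
\end{equation}
If $\cL u=\la u$ in $B(z,r)$, where $r\le1$ and $r^2|\la|\le1$, then
\begin{equation}\label{mean}
|u(z)|\le C\,V(z,r)^{-1}\int_{B(z,r)}|u|\dd\mu .
\end{equation}
This is the mean value inequality \cite[Section~5.2]{SC} for the subsolution $\e^{-|\la|t}|u|$ of the heat equation. Finally, for every ball $B$ of radius $1$ there is $\chi$ in $C_c^\infty(2B)$ with $\chi=1$ on $B$ and $|\chi|+|\nabla\chi|+|\cL\chi|\le C$ \cite[Thm~6.33]{CC}.

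A \emph{standard atom} is a function $a$ supported in a ball $B$ of radius at most $1$, with $\|a\|_2\le\mu(B)^{-1/2}$ and $\int a\dd\mu=0$. A \emph{global atom} satisfies the same size condition on a ball of radius $1$, with no cancellation. The space $H^1$ consists of the sums $\sum c_ja_j$ of standard atoms with $\sum|c_j|<\infty$, with the usual norm \cite{CMM}. Allowing both kinds of atoms gives $\fh$ \cite{T2,MVo}. An operator of weak type $1$ may be applied term by term to such a sum. Hence its boundedness between these spaces may be checked on atoms.

Put $U(\la)=\la/(\beta^2+\la)$ and $\cU=U(\cL)=I-\mathcal Q$, where $\mathcal Q=\beta^2(\beta^2+\cL)^{-1}$. Since $\mathcal Q$ is a contraction on $L^1$, the binomial series shows that $\cU^z$ is bounded on $L^1$ when $\Re z>0$. If $b>0$, then $\mathcal Q^kf\to0$ in $L^1_{\rm loc}$ for each $f$ in $L^1$, so that $\cU$ and its powers are injective on $L^1$. In this case we set, as in \cite{MMV2,MaMV},
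\[
X^k=\cU^kH^1,\qquad\fX^\gamma=\cU^\gamma\fh,
\]
with the norms that make $\cU^k$ and $\cU^\gamma$ isometries. Here $k\ge0$ is an integer and $\gamma\ge0$ is real. (In \cite{MaMV} the constant $\beta^2$ in $U$ is replaced by $1$. By Theorem~\ref{key}~(i) this gives the same spaces.)

Fix a maximal set of points $x_j$ with mutual distances at least $1$, and write $B_j=B(x_j,1)$ and $V_j=\mu(B_j)$. The balls $B_j$ cover $M$, and the balls $3B_j$ have bounded overlap. Denote by $\cA$ the space with norm
\[
\|f\|_\cA=\sum_jV_j^{1/2}\,\|f\|_{L^2(B_j)}.
\]
Clearly $\cA\subset\fh\subset L^1$, with continuous inclusions.

\begin{lemma}\label{basic}
The following hold:
\begin{enumerate}
\item[(i)] if $a>n/4$, then $(\beta^2+\cL)^{-a}$ is bounded from $L^1$ to $\cA$;
\item[(ii)] if $f$ is supported in a ball $B$ of radius at most $5$ and $\int f\dd\mu=0$, then $\|f\|_{H^1}\le C\mu(B)^{1/2}\|f\|_2$.
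\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{gauss}, the norm of $\e^{-t\cL}$ from $L^1$ to $\cA$ is at most $Ct^{-n/4}$ for $t\le1$. It is bounded for $t\ge1$, by contractivity on $L^1$. Integration against $t^{a-1}\e^{-\beta^2t}$ gives (i).

In (ii), which is a case of the argument of \cite[Lemma~5.7]{MMV2}, we may assume that the radius exceeds $1$. Split $f$ into boundedly many pieces $f_j$ supported in the $B_j$. Let $e_z$ be the indicator of $B(z,1/2)$ divided by its measure. Then $f_j-(\int f_j)e_{x_j}$ is a controlled multiple of a standard atom, and so is $e_z-e_{z'}$ when $d(z,z')\le1/2$. Join each $x_j$ to the centre of $B$ by boundedly many such steps, and use that $\sum_j\int f_j=0$.
\end{proof}

We write $\la_\ka=\beta^2-\ka^2$, so that $\bP=\{\la_\ka:|\Re\ka|<\beta\}$. The boundary values of a function $F$ on $\bP$ are denoted by
\[
F^\flat(\xi)=F(\la_{\beta+i\xi})=F(\xi^2-2i\beta\xi),\qquad\xi\in\R.
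\]
Fix an even function $\psi$ in $C_c^\infty(\R\setminus\{0\})$ equal to $1$ on $[1/2,2]$.

\begin{definition}
Suppose that $s>0$ is not an integer and that $\tau$ is real. The space $\cM(s,\tau)$ consists of the functions $F$, holomorphic in $\bP$ and continuous on $\overline\bP\setminus\{0\}$, for which
\[
\|F\|_{s,\tau}=\sup_{\la\in\bP}\min(1,|\la|)^\tau|F(\la)|+\sup_{t>0}\min(1,t)^\tau\|\psi\,F^\flat(t\,\cdot)\|_{C^s}<\infty.
\]
If $\tau<0$ we set $F(0)=0$. The space $\cM_0(s,\tau)$ is defined in the same way, with the suprema restricted to $|\la|\le1$ and $t\le1$.
\end{definition}

These spaces increase with $\tau$. Moreover $\cM(s,\tau)\,\cM(s,\tau')\subset\cM(s,\tau+\tau')$, and $U^z$ is in $\cM(s,-\Re z)$ for every complex $z$.

\section{The resolvent}\label{s:res}

Suppose that $\sigma=\Re\ka>0$ and $|\ka|>\beta$. Then $\la_\ka$ is not in $[0,\infty)$, and we put $\cR_\ka=(\cL-\la_\ka)^{-1}$. We attach to $\ka$ the numbers $\theta$, $p$, $q$ and $\nu$ given by
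\begin{equation}\label{param}
\theta=\frac{\beta\sigma}{|\ka|^2},\qquad\frac2p=1+\theta,\qquad\frac2q=1-\theta,\qquad\nu=\sigma-\beta\theta=\sigma\Bigl(1-\frac{\beta^2}{|\ka|^2}\Bigr).
\end{equation}
Thus $0<\theta<1$, $\nu>0$, and $p<2<q$ are conjugate exponents.

\begin{lemma}\label{agmon}
If $E$ and $E'$ are bounded measurable sets and $f$ in $L^2$ is supported in $E$, then
\[
\|\cR_\ka f\|_{L^p(E')}\le\frac{\e^{-\nu\,d(E,E')}}{\nu|\ka|}\,\|f\|_p.
\]
\end{lemma}

\begin{proof}
By duality it suffices to estimate $\|\cR_\ka g\|_{L^q(E)}$ for bounded $g$ supported in $E'$. Let $D$ be a relatively compact smooth domain containing $E\cup E'$, and let $u$ solve $(\cL-\la_\ka)u=g$ in $D$ with $u=0$ on $\partial D$. Then $u$ is in $C^1(\overline D)$, and $u\to\cR_\ka g$ in $L^2$ as $D$ exhausts $M$. By Fatou's lemma it suffices to estimate $u$.

Suppose that $\phi$ is real and Lipschitz, with $\nabla\phi=\nu Y$ and $|Y|\le1$. We test the equation against $\e^{q\phi}|u|^{q-2}\bar u$. Write $Z=\nabla u/u$ where $u\ne0$, and extend the metric bilinearly to complex vectors. We obtain
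\[
\int\e^{q\phi}|u|^q\Bigl[\frac q2\bigl(|Z|^2+\theta\,Z\cdot Z+2\nu\,Z\cdot Y\bigr)-\la_\ka\Bigr]\dd\mu=\int\e^{q\phi}|u|^{q-2}\bar u\,g\dd\mu .
\]
Multiply by $\bar\ka$ and take real parts. This leads to the function
\[
Q(Z)=\sigma|Z|^2+\theta\Re(\bar\ka\,Z\cdot Z)+2\nu\Re(\bar\ka\,Z\cdot Y),
\]
which is strictly convex because $\theta|\ka|<\sigma$. Its critical point solves $\sigma\bar Z+\theta\bar\ka Z+\nu\bar\ka Y=0$. Since $\bar\ka\,[\theta(\beta-\ka)+\nu]=\sigma(\bar\ka-\beta)$, the solution is $Z=(\beta-\ka)Y$. Hence
\[
\min Q=\nu\Re\bigl(\bar\ka(\beta-\ka)\bigr)|Y|^2=-\frac2q\,\nu|\ka|^2|Y|^2.
\]
Furthermore $-\Re(\bar\ka\la_\ka)=\sigma(|\ka|^2-\beta^2)=\nu|\ka|^2$. Therefore
\[
\nu|\ka|\int\e^{q\phi}|u|^q\,(1-|Y|^2)\dd\mu\le\int\e^{q\phi}|u|^{q-1}|g|\dd\mu .
\]
The choice $\phi=0$ gives $\nu|\ka|\,\|u\|_q\le\|g\|_q$. Next let $\ell=d(E,E')$ and $\phi=\nu\min(d(\cdot,E'),\ell)$. Then $\phi=0$ on $E'$, whereas $\phi=\nu\ell$ and $Y=0$ almost everywhere on $E$. Thus
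\[
\nu|\ka|\,\e^{q\nu\ell}\,\|u\|_{L^q(E)}^q\le\|u\|_q^{q-1}\|g\|_q\le(\nu|\ka|)^{1-q}\|g\|_q^q,
\]
as required.
\end{proof}

\begin{proposition}\label{resolvent}
For every $K>0$ there is a constant $C$ such that, if $\Re\ka=\beta+\ve$ with $\ve>0$ and $|\ka|\le K$, then
\[
\|\cR_\ka\|_{L^1\to L^1}\le C\,\ve^{-1-\alpha/q}.
\]
In particular, the $L^1$ spectrum of $\cL$ is contained in $\overline\bP$.
\end{proposition}

\begin{proof}
By \eqref{param}, $\nu=\ve+2\beta/q$. Suppose that $f$ is supported in $B_j$, and let $E_k$ be the set where $k\le\nu\,d(\cdot,B_j)<k+1$. H\"older's inequality, Lemma~\ref{agmon} and \eqref{growth} give
\[
\|\cR_\ka f\|_{L^1(E_k)}\le C\,\frac{\e^{-k}}\nu\,\mu(E_k)^{1/q}\|f\|_p\le\frac C\nu\Bigl(\frac{k+1}\nu\Bigr)^{\alpha/q}\e^{-k\ve/\nu}\,V_j^{1/2}\|f\|_2.
\]
Since $\ve\le\nu$, summing over $k\ge0$ shows that the norm of $\cR_\ka$ from $\cA$ to $L^1$ is at most $C\ve^{-1-\alpha/q}$. Now take an integer $N>n/4$, and apply Lemma~\ref{basic}~(i) in the resolvent identity
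\[
\cR_\ka=\sum_{k=1}^N(\beta^2+\la_\ka)^{k-1}(\beta^2+\cL)^{-k}+(\beta^2+\la_\ka)^N\,\cR_\ka\,(\beta^2+\cL)^{-N}.\qedhere
\]
\end{proof}

\begin{remark}\label{conf}
Suppose that $M$ is conformally compact, with exponential rate of volume growth $2\beta$. By \cite[Section~1]{CR}, its $L^1$ spectrum contains $\overline\bP$ and is contained in $\overline\bP-(\beta^2-b)$. Proposition~\ref{resolvent}, applied with each $\beta'>\beta$, shows that it equals $\overline\bP$. These manifolds also show that $\bP$ cannot be replaced by a smaller region, whether or not $b=\beta^2$. For hyperbolic space see \cite{DST}.
\end{remark}

\section{Main results}\label{s:main}

From now until the end of Section~\ref{s:proof}, $s$ is a noninteger larger than $s_0$. In particular $s>1$. The next result is proved in Section~\ref{s:proof}.

\begin{theorem}\label{key}
Suppose that $F$ is in $\cM(s,\tau)$. The following hold, with norms at most $C\|F\|_{s,\tau}$:
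\begin{enumerate}
\item[(i)] if $\tau<0$, then $F(\cL)$ is bounded on $\fh$ and of weak type $1$;
\item[(ii)] if $\tau<-1$, or if $F=U$, then $F(\cL)$ is bounded from $\fh$ to $H^1$;
\item[(iii)] if $b>0$ and $\tau\le1$, then $F(\cL)$ is of weak type $1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main}
Suppose that $M$ satisfies the Basic assumptions~\ref{BA}, that $b>0$, $\tau\ge0$ and $s>\max(n,\alpha+1)/2$, and that $F$ is in $\cM(s,\tau)$. The following hold, with norms at most $C\|F\|_{s,\tau}$:
\begin{enumerate}
\item[(i)] $F(\cL)$ is bounded from $\fX^\gamma$ to $\fh$ if $\gamma>\tau$, hence from $X^k$ to $L^1$ if $k>\tau$;
\item[(ii)] $F(\cL)$ is bounded from $\fX^\gamma$ to $H^1$ if $\gamma>\tau+1$, hence from $X^k$ to $H^1$ if $k>\tau+1$;
\item[(iii)] $F(\cL)$ is of weak type $1$ if $\tau\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $FU^\gamma$ is in $\cM(s,\tau-\gamma)$, and $X^k\subset\fX^k$. Apply Theorem~\ref{key} to $FU^\gamma$ for (i) and (ii), and to $F$ for (iii).
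\end{proof}

Estimates for the transposed operators on the dual spaces follow at once. We now return to the multipliers of \cite{MMV2}.

\begin{corollary}\label{cor}
Suppose that $0<b\le\beta^2$ and that $m$ satisfies \eqref{strong} for an integer $J>s_0$. The following hold:
\begin{enumerate}
\item[(i)] if $b=\beta^2$, then the conclusions of Theorem~\ref{main} hold for $m(\cD)$;
\item[(ii)] if $b<\beta^2$, or if $|D^jm(\zeta)|\le C(1+|\zeta|)^{-j}$ in the strip for $j\le J$, then $m(\cD)$ is bounded on $H^1$ and on $\fh$, and is of weak type $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $F(\la)=m(\sqrt{\la-b})$ and choose $s$ in $(s_0,J)$. In case (i), $F$ is in $\cM(s,\tau)$. In case (ii), the chain rule gives $|D^jF^\flat(\xi)|\le C(1+|\xi|)^{-j}$ for $j\le J$, and the derivatives of $F$ up to the order $J$ are bounded in $\bP$ near $0$. Since $J\ge2$, Taylor's formula gives $F=c_0+c_1U+F_2$ with $F_2$ in $\cM(s,-2)$. Apply Theorem~\ref{key} to $U$ and $F_2$.
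\end{proof}

\begin{remark}
Condition \eqref{oldJ} implies that $J>s_0$ whenever $\delta_0\le N+3/2$. This covers the range of the argument in \cite[Section~5]{MMV2}. The gain of $\delta_0$ there comes from an $L^1$--$L^2$ bound for a Bessel function of $t\cD$; this function decays like $t^{-N}$, so the bound requires $\delta_0\le N$.
\end{remark}

The weak type estimate fails for $\cU^{-\tau}$ with $\tau>1$ on noncompact symmetric spaces \cite{AJ}. The other conditions are the subject of the next result, proved in Section~\ref{s:sharp}.

\begin{theorem}\label{sharp}
The following hold:
\begin{enumerate}
\item[(i)] Let $M$ be the hyperbolic space of dimension $3$, and let $F=U^{iu-\tau}$ with $\tau\ge0$ and $u$ real and nonzero. Then $F(\cL)$ does not map $\fX^\tau$ to $L^1$. If $\tau$ is an integer, it maps neither $X^\tau$ to $L^1$ nor $X^{\tau+1}$ to $H^1$.
\item[(ii)] For all $n\ge2$, $\alpha\ge0$ and $\beta>0$ there is a simply connected manifold of pinched negative curvature which satisfies the Basic assumptions~\ref{BA}, has $b=\beta^2$, and has the following property. If, for some $k\ge1$ and some noninteger $s>0$,
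\begin{equation}\label{unif}
\|F(\cL)\|_{X^k\to L^1}\le C\,\|F\|_{s,0}\qquad\forall F\in\cM(s,0),
\end{equation}
then $s\ge\max(n,\alpha+1)/2$.
\end{enumerate}
\end{theorem}

\section{Operators bounded on $\fh$}\label{s:proof}

As in \cite{CGT}, we separate a part of $F(\cL)$ whose kernel is supported near the diagonal. It is treated in Subsection~\ref{ss:loc}. The remainder is a Cauchy integral over $\partial\bP$, which leads to the operators
\begin{equation}\label{Th}
\cT_h=F_h(\cL),\qquad F_h(t)=\frac1\pi\int_\R h(\xi)\,\frac{\ka}{t-\la_\ka}\dd\xi\quad(\ka=\beta+i\xi).
\end{equation}
In Subsection~\ref{ss:far} the function $h$ is supported away from $0$, and in Subsection~\ref{ss:vertex} it is supported near $0$. The pieces are assembled in Subsection~\ref{ss:end}.

Fix an even function $\omega\ge0$ in $C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$, and let $\Omega$ be its inverse Fourier transform. Convolution with $\Omega$ reproduces polynomials.

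\subsection{The local part}\label{ss:loc}

We say that a function $S$ on $\R$ is \emph{Mihlin at infinity} if $\|S\|_\infty+\sup_{t\ge1}\|\psi\,S(t\,\cdot)\|_{C^s}$ is finite. This property is preserved by convolution with Schwartz functions. If $P_t$ is the Taylor polynomial of $S$ at $t$ of degree $\lfloor s\rfloor$, it implies that
\begin{equation}\label{taylor}
|S(v)-P_t(v)|\le C\,|t|^{-s}|v-t|^s\qquad\forall v\in\R,\quad|t|\ge1.
\end{equation}
Indeed, use Taylor's formula when $|v-t|\le|t|/2$, and estimate each term separately otherwise. The decomposition in the next proof follows \cite[Section~5]{MMV2}.

\begin{lemma}\label{local}
Suppose that $S$ is even and Mihlin at infinity, and that $\widehat S$ is supported in $[-1,1]$. Then $S(\sqrt\cL)$ is of weak type $1$ and bounded on $\fh$. If $S(0)=0$, it is bounded from $\fh$ to $H^1$.
\end{lemma}

\begin{proof}
If $\phi$ is even and bounded and $\widehat\phi$ is supported in $[-R,R]$, then $\phi(\sqrt\cL)$ enlarges supports by at most $R$ \cite{CGT}. Moreover, for compactly supported $f$ in $L^2$,
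\begin{equation}\label{integral}
\int\phi(\sqrt\cL)f\dd\mu=\phi(0)\int f\dd\mu .
\end{equation}
To see this, write $\phi(t)-\phi(0)=t^2\phi_1(t)$ and note that $\phi_1(\sqrt\cL)f$ has compact support.

Put $S_R(t)=\int S(t-v/R)\,\Omega(v)\dd v$. Then $\widehat{S_R}=\omega(\cdot/R)\widehat S$, so that $S_R=S$ for $R>2$. By \eqref{taylor}, $|S(t)-S_R(t)|\le C(1+R|t|)^{-s}$ for $R\le4$.

Suppose that $f$ in $L^2$ is supported in $B(y,r)$, with $r\le1$, and has integral $0$. Write $S=S_r+\sum_kD_k$, where $D_k=S_{2^kr}-S_{2^{k-1}r}$, $k\ge1$ and $2^kr\le4$. With $R=2^kr$, the spectral theorem gives
\[
\|D_k(\sqrt\cL)f\|_2\le C\|(1+R^2\cL)^{-s/2}f\|_2\le C\int_0^\infty t^{s/2-1}\e^{-t}\,\|\e^{-tR^2\cL}f\|_2\dd t .
\]
The last norm decreases with $t$. For $t\le1$, by \eqref{gauss} and the cancellation of $f$, it is at most
\[
C\,t^{-n/4}\min(1,2^{-k}t^{-1/2})\,V(y,R)^{-1/2}\|f\|_1 .
\]
Hence, for a fixed $\delta$ with $0<\delta<\min(1,s-n/2)$,
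\begin{equation}\label{Dk}
\|D_k(\sqrt\cL)f\|_2\le C\,2^{-k\delta}\,V(y,2^kr)^{-1/2}\|f\|_1 .
\end{equation}
The function $D_k(\sqrt\cL)f$ is supported in $B(y,(2^k+1)r)$. The function $S_r(\sqrt\cL)f$ is supported in $B(y,2r)$ and has $L^2$ norm at most $C\|f\|_2$. All of them have integral $0$. By Lemma~\ref{basic}~(ii), $S(\sqrt\cL)$ maps standard atoms to a bounded subset of $H^1$. It maps global atoms to a bounded subset of $\cA$, and also of $H^1$ if $S(0)=0$, by \eqref{integral}.

It remains to prove the weak type estimate. By bounded overlap it suffices to consider $g$ supported in one ball $B_j$, so that $S(\sqrt\cL)g$ is supported in $2B_j$. At heights below $C\|g\|_1/V_j$ the estimate is trivial. At larger heights $g$ has a Calder\'on--Zygmund decomposition on balls of radius at most $1$, by local doubling. For $f$ as above, \eqref{Dk} gives $\|S(\sqrt\cL)f\|_{L^1(M\setminus B(y,2r))}\le C\|f\|_1$, and the usual argument \cite[Ch.~III]{CW} applies.
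\end{proof}

\subsection{Away from the vertex}\label{ss:far}

\begin{proposition}\label{far}
Suppose that $\xi_0$ and $\delta$ are positive, that $h$ vanishes on $(-\xi_0,\xi_0)$, and that $\|h\|_{C^s([\xi-1,\xi+1])}\le(1+|\xi|)^{-\delta}$ for all $\xi$. Then $\cT_h$ is bounded on $\cA$, with norm bounded independently of $h$.
\end{proposition}

\begin{proof}
\emph{Step I: reduction to dyadic blocks.} Let $\rho>0$ be small. By means of translates of a smooth bump write $h=\sum_{l\in\Lambda}h_l$, where $\Lambda=\{l\in\mathbb Z:|l|\rho\ge\xi_0-\rho\}$, $h_l$ is supported in $[(l-1)\rho,(l+1)\rho]$, and $\|h_l\|_{C^s}\le C|l|^{-\delta}$. Let $Q_l$ be the closed square with centre $\beta+il\rho$ and side $4\rho$. We fix $\rho$ so small that, on all these squares, $\Re\ka\ge\beta/2$, $|\Im\ka|\ge\xi_0/2$ and $|\ka|^2\ge\beta^2+\xi_0^2/8$. Then, for $\ka$ in $Q_l$, we have $|\ka|\asymp|l|$, $\nu\asymp1$, $\theta\le C|l|^{-2}$, and
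\begin{equation}\label{denom}
|t-\la_\ka|\ge c\,(|l|+\sqrt t)\bigl(1+\bigl|\sqrt t-|l|\rho\bigr|\bigr)\qquad\forall t\ge0.
\end{equation}
Define
\[
N_l(f)=\sup_{\ka\in Q_l}\bigl(|\ka|\,\|\cR_\ka f\|_2+\|\nabla\cR_\ka f\|_2\bigr).
\]
By \eqref{denom} and the spectral theorem we have the following form of Kato's smoothing estimate \cite{Ka}:
\begin{equation}\label{kato}
\sum_{l\in\Lambda}N_l(f)^2\le C\,\|f\|_2^2 .
\end{equation}

Let $\Lambda_k$ be the set of $l$ in $\Lambda$ with $2^k\le|l|<2^{k+1}$, and put $\cT^k=\sum_{l\in\Lambda_k}\cT_{h_l}$. By \eqref{denom}, the norm of $\cT^k$ on $L^2$ is at most $C(k+1)2^{-k\delta}$. It suffices to prove the same bound on $\cA$.

Fix $f$ with $\|f\|_2=1$, supported in one of the balls, say $B_0$. After multiplying $\mu$ by a constant we may assume that $V_0=1$. Put $d_j=d(x_j,x_0)$. The $L^2$ bound takes care of the balls with $d_j<6$. For each integer $r\ge6$ set
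\[
J_r=\{j:r\le d_j<r+1\},\qquad v_r=r^\alpha\e^{2\beta r},\qquad w_j=V_j/v_r\quad(j\in J_r).
\]
By \eqref{growth}, $\sum_{j\in J_r}w_j\le C$.

\medskip
\emph{Step II: the resolvent on a shell.} Suppose that $g$ is supported in $B_j$, and let $\chi$ be the cut-off function of $B_j$ from Section~\ref{s:back}. For $\ka$ in $Q_l$ the function $g_\ka=[\cL,\chi]\cR_\ka g$ is supported in $2B_j$, and $(\cL-\la_\ka)(\chi\cR_\ka g)=g+g_\ka$. Hence
\begin{equation}\label{comm}
\|g_\ka\|_2\le C\,N_l(g),\qquad\cR_\ka g=-\cR_\ka g_\ka\quad\text{outside }2B_j.
\end{equation}
Write $u_\ka=\cR_\ka f$, and for $j$ in $J_r$ put
\[
a_j(\ka)=|\ka|\,\e^{r\Re\ka}\,V_j^{-1/2}\|u_\ka\|_{L^2(2B_j)}.
\]
We claim that, with $p$ as in \eqref{param},
\begin{equation}\label{shell}
\Bigl(\sum_{j\in J_r}w_j\,a_j(\ka)^p\Bigr)^{1/p}\le C\,v_r^{-1/2}N_l(f)\qquad\forall\ka\in Q_l.
\end{equation}
Indeed, $\cL u_\ka=\la_\ka u_\ka$ on $3B_j$. By \eqref{mean} on balls of radius comparable to $1/|\ka|$, we have $|u_\ka|\le C(|\ka|^n/V_j)^{1/p}\|u_\ka\|_{L^p(3B_j)}$ on $2B_j$. Consequently
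\[
V_j^{-1/2}\|u_\ka\|_{L^2(2B_j)}\le C\,|\ka|^{n\theta/2}\,V_j^{-1/p}\|u_\ka\|_{L^p(3B_j)},
\]
and $|\ka|^{n\theta/2}$ is bounded. By \eqref{comm}, applied to $f$, and Lemma~\ref{agmon}, the $L^p$ norm of $u_\ka$ on $\bigcup_{j\in J_r}3B_j$ is at most $C|\ka|^{-1}\e^{-\nu r}N_l(f)$. Thus the left side of \eqref{shell} is at most $Cv_r^{-1/p}\e^{\beta\theta r}N_l(f)$. The claim follows, because $\e^{\beta\theta r}\le v_r^{\theta/2}=v_r^{1/p-1/2}$.

\medskip
\emph{Step III: oscillation.} Suppose that $j$ is in $J_r$ and $g$ is supported in $B_j$. The function
\[
\Phi(\ka)=\ka\,\e^{\ka d_j}\int u_\ka\,g\dd\mu
\]
is holomorphic near $Q_l$. By \eqref{comm} and the symmetry of $\cR_\ka$, $\int u_\ka g=-\int u_\ka g_\ka$. Hence $|\Phi(\ka)|\le CV_j^{1/2}a_j(\ka)N_l(g)$. Denote by $A_{l,j}$ the integral of $a_j$ over $Q_l$ with respect to area. By Cauchy's estimates, each derivative of $\Phi(\beta+i\xi)$ is bounded by $CV_j^{1/2}A_{l,j}N_l(g)$ for $|\xi-l\rho|\le3\rho/2$. Now
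\[
\int(\cT_{h_l}f)\,g\dd\mu=\frac{\e^{-\beta d_j}}\pi\int h_l(\xi)\,\Phi(\beta+i\xi)\,\e^{-i\xi d_j}\dd\xi .
\]
Multiply $\Phi$ by a cut-off equal to $1$ on the support of $h_l$, and write the Fourier transform of the product as a convolution. This gives
\[
\Bigl|\int(\cT_{h_l}f)\,g\dd\mu\Bigr|\le C\,\e^{-\beta r}V_j^{1/2}\,c_l(r)\,A_{l,j}\,N_l(g),\qquad c_l(r)=\int\frac{|\widehat{h_l}(t)|\dd t}{(1+|r-t|)^{s+2}} .
\]
Sum over $l$ in $\Lambda_k$, use \eqref{kato} for $g$, and take the supremum over $\|g\|_2=1$:
\begin{equation}\label{ball}
\|\cT^kf\|_{L^2(B_j)}\le C\,\e^{-\beta r}V_j^{1/2}\Bigl(\sum_{l\in\Lambda_k}c_l(r)^2A_{l,j}^2\Bigr)^{1/2}.
\end{equation}

\medskip
\emph{Step IV: summation.} Let $p_k$ be the infimum of $p$ over the squares $Q_l$ with $l$ in $\Lambda_k$. Then $1\le p_k<2$ and $1/p_k-1/2\le C4^{-k}$. Since $\Lambda_k$ has at most $2^{k+1}$ elements, the $\ell^{p_k}$ and $\ell^2$ norms on $\Lambda_k$ are equivalent, uniformly in $k$. By \eqref{shell} and the inequalities of H\"older and Minkowski,
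\[
\Bigl(\sum_{j\in J_r}w_jA_{l,j}^{p_k}\Bigr)^{1/p_k}\le C\,v_r^{-1/2}N_l(f).
\]
Therefore \eqref{ball} yields
\begin{align*}
\sum_{j\in J_r}V_j^{1/2}\|\cT^kf\|_{L^2(B_j)}
&\le C\,\e^{-\beta r}v_r\Bigl(\sum_{j\in J_r}w_j\sum_{l\in\Lambda_k}c_l(r)^{p_k}A_{l,j}^{p_k}\Bigr)^{1/p_k}\\
&\le C\,r^{\alpha/2}\Bigl(\sum_{l\in\Lambda_k}c_l(r)^2N_l(f)^2\Bigr)^{1/2}.
\end{align*}
Choose $s'$ with $(\alpha+1)/2<s'<s$. Then
\[
\sum_rr^{2s'}c_l(r)^2\le C\int(1+|t|)^{2s'}|\widehat{h_l}(t)|^2\dd t\le C\|h_l\|_{C^s}^2\le C\,2^{-2k\delta}.
\]
Since $\sum_rr^{\alpha-2s'}$ converges, Schwarz's inequality and \eqref{kato} show that the total contribution of the shells is at most $C2^{-k\delta}$, as required.
\end{proof}

\subsection{Near the vertex}\label{ss:vertex}

We first recall a classical truncation argument \cite{St}. Suppose that $b>0$ and that $f\ge0$ is in $L^1\cap L^2$. Put $u=\cL^{-1}f\ge0$ and $u_t=\min(u,t)$. Then
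\begin{equation}\label{green}
b\,t^2\,\mu\{u>t\}\le b\,\|u_t\|_2^2\le\|\nabla u_t\|_2^2=\int f\,u_t\dd\mu\le t\,\|f\|_1,
\end{equation}
so that $\cL^{-1}$ is of weak type $1$.

\begin{proposition}\label{vertex}
Suppose that $0\le\gamma\le1$. There is $\xi_0>0$ such that the following hold for every $G$ in $\cM_0(s,-\gamma)$, with $h(\xi)=\omega(\xi/2\xi_0)\,G^\flat(\xi)$:
\begin{enumerate}
\item[(i)] if $\gamma>0$, then $\cT_h$ is bounded on $L^1$;
\item[(ii)] if $\gamma=0$ and $b>0$, then $\cL^{-1}\cT_h$ is of weak type $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $s_1=\min(s,3/2)$. Choose $\eta$ in $(0,s_1-1)$, with $\eta<\gamma$ in case (i). Write $\ka=\beta+\ve+i\xi$, and let $\Gamma$ be the set where $0<\ve<|\xi|/2$ and $|\xi|<4\xi_0$. Since $1/q\to0$ as $\ka\to\beta$, Proposition~\ref{resolvent} shows that, for small $\xi_0$,
\begin{equation}\label{eta}
\|\cR_\ka\|_{L^1\to L^1}\le C\,\ve^{-1-\eta}\qquad\forall\ka\in\Gamma.
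\end{equation}
We use an almost analytic extension of $h$, as in \cite{Dy}. With $\omega_1=\omega/\int\omega$, put
\[
\tilde h(\ve,\xi)=\omega(2\ve/\xi)\int(h-i\ve h')(\xi+\ve t)\,\omega_1(t)\dd t .
\]
This function is bounded, vanishes outside $\Gamma$ for $\ve>0$, and equals $h$ for $\ve=0$. Applying $\partial_\ve+i\partial_\xi$ to the integral gives
\[
\int h'(\xi+\ve t)\,\bigl[t\omega_1+i\bigl((t+i)\omega_1\bigr)'\bigr](t)\dd t,
\]
and the function in brackets has integral $0$. Hence the measure $\mathrm d\fm=-\pi^{-1}\ka\,(\partial_\ve+i\partial_\xi)\tilde h\dd\ve\dd\xi$ on $\Gamma$ satisfies
\begin{equation}\label{dbar}
|\mathrm d\fm|\le C\,|\xi|^{\gamma-s_1}\ve^{s_1-1}\dd\ve\dd\xi .
\end{equation}
By Stokes' theorem, $\cT_h=\int_\Gamma\cR_\ka\dd\fm$. The integral converges in the operator norm of $L^2$ in both cases. By \eqref{eta} and \eqref{dbar}, its norm on $L^1$ is at most $C\int_0^{4\xi_0}\xi^{\gamma-1-\eta}\dd\xi$. This proves (i).

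Next we prove (ii). For $\ka$ in $\Gamma$ put $\la_\ka^*=\la_\ka-\xi^2$. Then $\Re\la_\ka^*\le-2\beta\ve$ and $|\la_\ka^*|\asymp|\la_\ka|\asymp|\xi|$. The resolvent identity gives
\[
\cL^{-1}\cR_\ka=\mathcal K_\ka+\xi^2\,\mathcal K_\ka\cR_\ka,\qquad
\mathcal K_\ka=\cL^{-1}(\cL-\la_\ka^*)^{-1}=\int_0^\infty\frac{\e^{t\la_\ka^*}-1}{\la_\ka^*}\,\e^{-t\cL}\dd t .
\]
In particular $|\mathcal K_\ka g|\le C|\xi|^{-1}\cL^{-1}|g|$ pointwise. For $f$ in $L^1\cap L^2$ we obtain
\[
|\cL^{-1}\cT_hf|\le\Bigl|\int_0^\infty k(t)\,\e^{-t\cL}f\dd t\Bigr|+C\,\cL^{-1}f_1,
\]
where
\[
k(t)=\int_\Gamma\frac{\e^{t\la_\ka^*}-1}{\la_\ka^*}\dd\fm,\qquad f_1=\int_\Gamma|\xi|\,|\cR_\ka f|\,|\mathrm d\fm| .
\]
By \eqref{eta} and \eqref{dbar}, $\|f_1\|_1\le C\|f\|_1$. In view of \eqref{green} it remains to prove that $k$ is bounded.

Put $r=1/t$. The region $|\xi|\le r$ has $|\fm|$-measure at most $Cr$, and the integrand is at most $t$ there. In the region $|\xi|>r$, the term $\e^{t\la_\ka^*}/\la_\ka^*$ contributes at most
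\[
C\int_r^\infty\xi^{-s_1-1}\dd\xi\int_0^\infty\ve^{s_1-1}\e^{-2\beta t\ve}\dd\ve\le C.
\]
Since $1/\la_\ka^*-1/\la_\ka$ is bounded, we are left with $\int_{|\xi|>r}\la_\ka^{-1}\dd\fm$, and we may assume that $r<\xi_0<\beta$. By Stokes' theorem this equals
\[
\frac1\pi\int_{r<|\xi|<\xi_0}G(\la_\ka)\,\frac{\ka}{\la_\ka}\dd\xi+O(1)\qquad(\ka=\beta+i\xi);
\]
here the segments $|\xi|=r$, $0<\ve<r/2$ contribute $O(1)$. The integrand is holomorphic and $O(1/|\ka-\beta|)$ in the half disc $|\ka-\beta|<\xi_0$, $\Re\ka<\beta$. By Cauchy's theorem the integral is a difference of integrals over two semicircles, and each of these is bounded independently of $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{key}}\label{ss:end}

All the estimates below are linear in the norm of the multiplier.

\medskip
\emph{Step I: multipliers that decay at infinity.} Suppose that $0\le\gamma\le1$, that $G$ is bounded and belongs to $\cM_0(s,-\gamma)$, and that
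\begin{equation}\label{decay}
\|G^\flat\|_{C^s([\xi-1,\xi+1])}\le C\,|\xi|^{-s},\qquad|\xi|\ge2.
\end{equation}
By the Phragm\'en--Lindel\"of principle in the strip $|\Re\ka|<\beta$, we have $|G(\la)|\le C(1+|\la|)^{-s/2}$ in $\bP$. Choose $a$ with $n/4<a<s/2$, and put $G_1=(\beta^2+\la)^aG$. Cauchy's formula on $\partial\bP$ says that $G_1=F_h$ on the spectrum of $\cL$, with $h=G_1^\flat$ and $F_h$ as in \eqref{Th}. Write $h=h^0+h^\infty$, where $h^0=\omega(\cdot/2\xi_0)h$ and $\xi_0$ is given by Proposition~\ref{vertex}. Then
\[
G(\cL)=(\beta^2+\cL)^{-a}\,\cT_{h^0}+\cT_{h^\infty}(\beta^2+\cL)^{-a},
\]
and all these operators commute. A multiple of $h^\infty$ satisfies the hypotheses of Proposition~\ref{far} with $\delta=s-2a$. From Lemma~\ref{basic}~(i) and Propositions~\ref{far} and~\ref{vertex} we conclude that
\begin{enumerate}
\item[(a)] if $\gamma>0$, then $G(\cL)$ is bounded from $L^1$ to $\cA$;
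\item[(b)] if $\gamma=0$ and $b>0$, then $\cL^{-1}G(\cL)$ is of weak type $1$.
\end{enumerate}
In (b) we have used \eqref{green} for the term containing $h^\infty$.

\medskip
\emph{Step II: proof of} (i). We may assume that $-1\le\tau<0$. Put $m(\zeta)=F(\beta^2+\zeta^2)$, so that $F^\flat(\xi)=m(\xi-i\beta)$, and define
\[
m_0(\zeta)=\int m(t)\,\Omega(\zeta-t)\dd t=\int F^\flat(\xi)\,\Omega(\zeta+i\beta-\xi)\dd\xi .
\]
The two expressions agree by Cauchy's theorem. The first shows that $m_0$ is even and entire, with $|m_0(\zeta)|\le C\e^{|\Im\zeta|}$. Hence $m_0(\zeta)=F_0(\beta^2+\zeta^2)$ for an entire function $F_0$. The second shows that $F_0^\flat=F^\flat*\Omega$, and that $m_0$ is Mihlin at infinity on $\R$. It follows that $S(t)=F_0(t^2)=m_0(\sqrt{t^2-\beta^2})$ is Mihlin at infinity and of exponential type at most $1$. By the Paley--Wiener theorem, Lemma~\ref{local} applies to $F_0(\cL)=S(\sqrt\cL)$.

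For $|\xi|\ge2$ let $E$ be the difference between $F^\flat$ and its Taylor polynomial at $\xi$. Then $F^\flat-F_0^\flat=E-E*\Omega$. Both terms have $C^s$ norm at most $C|\xi|^{-s}$ on $[\xi-1,\xi+1]$: the first by the hypothesis on $F$, and the second by \eqref{taylor}, since the derivatives may be put on $\Omega$. Thus, for an integer $N\ge s/2$, the function
\[
G=F-F_0+F_0(0)\,(1-U)^N
\]
is bounded, satisfies \eqref{decay}, and belongs to $\cM_0(s,\tau)$. By (a) and Lemma~\ref{basic}~(i), the operator $F(\cL)-F_0(\cL)$ is bounded from $L^1$ to $\cA$. This proves (i).

\medskip
\emph{Step III: proof of} (ii). We replace $\cU$ by an operator with finite propagation, as suggested by a remark in \cite[Section~3]{MMV2}. The entire function $1-\widehat{\omega_1}$ has a double zero at $0$ and no other real zeros, and it tends to $1$ at infinity in every horizontal strip. Note that $|\Im\sqrt\la|\le\beta$ on $\overline\bP$. Hence, for small $\ve>0$, the entire function
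\[
W(\la)=1-\widehat{\omega_1}(\ve\sqrt\la)
\]
vanishes in $\overline\bP$ only at $0$, where it has a simple zero, and $W^\flat-1$ is a Schwartz function. So $1/W$ is in $\cM(s,1)$. By Lemma~\ref{local}, $W(\cL)$ is bounded from $\fh$ to $H^1$.

If $\tau<-1$, then $F/W$ is in $\cM(s,\tau+1)$. If $F=U$, then $F/W$ differs by a constant from a function in $\cM(s,-1)$. In both cases $(F/W)(\cL)$ is bounded on $\fh$ by (i), and (ii) follows.

\medskip
\emph{Step IV: proof of} (iii). We may assume that $\tau=1$. Put $\Psi=(1-U^2)^N$, with an integer $N\ge s/2+1$. Then $F(1-\Psi)$ is in $\cM(s,-1)$, so the corresponding operator is of weak type $1$ by (i). The function $G=\la F\Psi$ is in $\cM(s,0)$ and satisfies \eqref{decay}. By (b), $(F\Psi)(\cL)=\cL^{-1}G(\cL)$ is of weak type $1$. This completes the proof. \qed

\section{Sharpness}\label{s:sharp}

\subsection{Proof of Theorem~\ref{sharp}~(i)}

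Here $\beta=1$. In polar coordinates $(r,\vartheta)$, and for $0\le w\le1/2$, put
\[
\Phi_w=\vartheta_1\,\frac{\sinh((2-w)r)-(2-w)\,w^{-1}\sinh(wr)}{\sinh^2r}.
\]
For $w>0$ this is a multiple of the derivative of the spherical function $\sinh((1-w)r)/\sinh r$ along a Killing field. Hence $\cL\Phi_w=\la(w)\Phi_w$, where $\la(w)=w(2-w)$. For large $r$ the quotient is $2\e^{-wr}+O(\e^{-r})$, and this expansion may be differentiated in $r$ and $w$. So the functions $\Phi_w$ are uniformly bounded and the functions $\partial_w\Phi_w$ are uniformly Lipschitz.

Set $\tilde f(w)=\int f\,\Phi_w\dd\mu$. Then $\tilde f$ is continuous on $[0,1/2]$ if $f$ is in $L^1$. It is continuously differentiable there if $f$ is in $H^1$, since an atomic series may be differentiated term by term. The binomial series shows that $(\cU^zf)^{\sim}(w)=U(\la(w))^z\tilde f(w)$ for $w>0$ and $\Re z>0$.

Choose a standard atom $a$ with $\tilde a(0)\ne0$. The function $U(\la(w))^{1+iu}\tilde a(w)$ is not differentiable at $0$, so $\cU^{1+iu}a$ is not in $H^1$. If $g=\cU^{iu}a$ were in $L^1$, the identity $\cU g=\cU^{1+iu}a$ would give $\tilde g(w)=U(\la(w))^{iu}\tilde a(w)$, which has no limit at $0$. Since $F(\cL)\cU^\tau a=\cU^{iu}a$ and $F(\cL)\cU^{\tau+1}a=\cU^{1+iu}a$, the result follows. \qed

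\subsection{Proof of Theorem~\ref{sharp}~(ii)}

\emph{Step I: the manifold.} Put $k_0=2\beta/(n-1)$, and give $\R^n$ the metric $\mathrm dr^2+a(r)^2\mathrm d\vartheta^2$, where $a'(0)=1$ and
\[
\frac{a'}a=k_0\coth(k_0r)\quad(r\le r_1),\qquad\frac{a'}a=k_0+\frac\alpha{(n-1)r}\quad(r\ge2r_1).
\]
In between we join the two expressions by a smooth convex combination. If $r_1$ is large, the curvature is pinched between two negative constants. The function $A=a^{n-1}$ satisfies $A'/A\ge2\beta$, whence $b\ge\beta^2$, and $A(r)=c\,r^\alpha\e^{2\beta r}$ for $r\ge2r_1$.

To check \eqref{growth}, suppose that $x$ has radial coordinate $r_0$ and that $x'$ is in $B(x,R)$, with $R\ge1$. Let $t$ be the minimum of $r$ on the geodesic from $x$ to $x'$. Then $r(x')\le R+2t-r_0$. By Clairaut's relation and the inequality $a'\ge k_0a$, the angle between $x$ and $x'$ is at most
\[
\frac2{k_0}\int_{a(t)}^\infty\frac{a(t)\dd y}{y^2\sqrt{y^2-a(t)^2}}=\frac2{k_0\,a(t)} .
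\]
Sorting the points $x'$ according to $j=\lfloor t\rfloor$, and omitting terms with negative argument, we find that
\[
V(x,R)\le C\sum_{0\le j\le r_0}\frac{A(R+2j+2-r_0)}{A(j+1)}\le C\,R^\alpha\sum_{0\le j\le r_0}\e^{2\beta(R+j-r_0)}\le C\,R^\alpha\e^{2\beta R}.
\]
Since $V(x,1)\ge c$, this gives \eqref{growth}. It also gives $b\le\beta^2$, by testing the Rayleigh quotient on $\e^{-\beta'r}$ with $\beta'>\beta$.

\medskip
\emph{Step II: $s\ge(\alpha+1)/2$.} Let $f_0\ge0$ be a nonzero smooth radial function supported in the unit ball about the origin. Then $f=\cL^{k+1}f_0$ is in $X^k$. Let $\ka=\beta+i\xi$, with $\xi$ in $[\xi_1,2\xi_1]$. For large $r$ the function $v=A^{1/2}\cR_\ka f$ is a square integrable solution of Whittaker's equation
\[
v''=\bigl(\ka^2+\alpha\beta/r+\alpha(\alpha-2)/(4r^2)\bigr)v .
\]
By the asymptotics of Whittaker functions \cite[Ch.~7]{Ol},
\begin{equation}\label{whit}
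A(r)\,\cR_\ka f(r)=c_0(\xi)\,\e^{-i\xi r}\,r^{\alpha(1-\beta/\ka)/2}\bigl(1+O(1/r)\bigr)
\end{equation}
uniformly in $\xi$, where $c_0$ is real analytic. Let $\varphi_\la$ be the radial eigenfunction equal to $1$ at the origin. If $c_0(\xi)=0$, then $\cR_\ka f$ has compact support, so the entire function $\la\mapsto\int f\varphi_\la=\la^{k+1}\int f_0\varphi_\la$ vanishes at $\la_\ka$. As $\varphi_0=1$, the zeros of $c_0$ are isolated.

Put $\theta_1=\beta^2/(\beta^2+\xi_1^2)$, so that $\Re(\beta/\ka)\le\theta_1$, and take $\xi_1$ so large that $\alpha\theta_1<1$. Let $h(\xi)=\chi(\xi)\,\e^{iT\xi^2/2}$, where $\chi$ is a nonzero function in $C_c^\infty(\xi_1,2\xi_1)$ and $T$ is large. The Cauchy integral $F_h$ in \eqref{Th} is holomorphic in $\bP$. By the Plemelj--Privalov theorem, $\|F_h\|_{s,0}\le C\|h\|_{C^s}\le CT^s$.

Insert \eqref{whit} in $F_h(\cL)f=\pi^{-1}\int h\,\ka\,\cR_\ka f\dd\xi$. For $r\asymp T$ the remainder contributes $O(T^{\alpha/2-1})$. The main term has a nondegenerate stationary point at $\xi=r/T$, and the $j$th derivative of its amplitude is $O(T^{\alpha/2}\log^jT)$. If $r/T$ lies in a fixed compact interval on which $\chi c_0\ne0$, the method of stationary phase gives
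\[
A(r)\,|F_h(\cL)f(r)|\ge c\,T^{\alpha(1-\theta_1)/2-1/2}.
\]
Hence $\|F_h(\cL)f\|_1\ge c\,T^{\alpha(1-\theta_1)/2+1/2}$. Now \eqref{unif} implies that $2s\ge\alpha(1-\theta_1)+1$, and we let $\xi_1$ tend to infinity.

\medskip
\emph{Step III: $s\ge n/2$.} For $1<p<2$ the space $L^p$ is a complex interpolation space between $X^k$ and $L^2$ \cite[Section~2]{MMV2}. So \eqref{unif} implies that $\|F(\cL)\|_{L^p\to L^p}\le C_p\|F\|_{s,0}$. Take $F_t(\la)=\e^{-tz\la}$, with $z=1+iy$ and $y$ real. As $t\to0$, the function $F_t^\flat(\xi/\sqrt t)$ tends to $\e^{-z\xi^2}$ in the Schwartz space. Hence $\limsup_{t\to0}\|F_t\|_{s,0}\le C|z|^s$. By transplantation \cite{KST},
\[
\|\e^{z\Delta}\|_{L^p(\R^n)\to L^p(\R^n)}\le\liminf_{t\to0}\|F_t(\cL)\|_{L^p\to L^p}\le C_p\,|z|^s .
\]
Testing on a Gaussian shows that the left side is at least $c\,|z|^{n(1/p-1/2)}$. Let $y$ tend to infinity, and then $p$ tend to $1$. \qed

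\end{document}
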